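# The fundamental theorem for topological PEPS at a single system size

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the tensors of two topological projected entangled pair states (PEPS) are related when they generate the same state on one finite graph. Translation invariance is not assumed, and the two virtual symmetries need not be the same. On a 3-connected graph, equality of a $G$-injective and an $H$-injective PEPS forces a gauge relation for all finite groups if and only if the graph is non-planar. In particular a $3\times3$ torus is enough. On planar graphs we find all the additional freedom, and we do so for the MPO-injective PEPS of arbitrary unitary fusion categories. Their tensors differ by a monoidal equivalence, loops of invertible objects around the faces, and a gauge transformation. It follows that a single plaquette term of the parent Hamiltonian determines the fusion category.

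## 1. Introduction

Different tensors can generate the same PEPS. The simplest reason is a gauge transformation, which inserts an invertible matrix and its inverse on a bond. A fundamental theorem describes all the possible reasons within a class of tensors. Such theorems turn a symmetry of the state into an equation for one tensor, and classifications of phases start from that equation.

Some restriction on the tensors is needed, because equality of general PEPS is undecidable [1]. Fundamental theorems are known for injective and normal PEPS [2, 3], for semi-injective PEPS [4], and for tensors that agree on every contraction graph [5].

For topological order, the reference result is Theorem 2.1 of Garre Rubio's thesis [6]. It concerns two translation-invariant $G$-injective tensors [7] on the square lattice, and gives a gauge relation if they generate the same state for *every* system size. The thesis leaves open the removal of these hypotheses and the extension to MPO-injective PEPS [8].

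Later, Lootens et al. [9] constructed different MPO-injective representations of a given string-net, together with intertwiners between them. Delcamp and Kjær [10] recently proved a fundamental theorem for a new class of networks, assuming equality on all shapes with suitable open boundary conditions. They note that no general theorem is known for MPO-injective PEPS. In a related direction, fusion categories have been extracted from ground states with a gapped boundary [11] and from families of wave functions obeying suitable axioms [12].

Here we need only one state on one graph. A graph is 3-connected if it has at least four vertices and stays connected when any two are deleted. The remaining terms are defined in Section 2.

> **Theorem 1 (Fundamental theorem for $G$-injective PEPS).** Let $\Gamma$ be a 3-connected graph.
>
> (i) Suppose $\Gamma$ is non-planar. If a $G$-injective PEPS $A$ and an $H$-injective PEPS $B$ on $\Gamma$ generate the same state, there is a gauge transformation with
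> $$B_v^i=\Big(\bigotimes_{\ell\text{ at }v}X_\ell\Big)A_v^i\qquad\text{for all }v,i .$$
> Moreover, there is an isomorphism $\varphi:G\to H$ such that $X_\ell u_\ell(g)X_\ell^{-1}\propto u'_\ell(\varphi(g))$. The $X_\ell$ are unique up to scalars and the action of one element of $G$ on all bonds.
>
> (ii) Suppose $\Gamma$ is planar. Then there are two $\mathbb Z_2\times\mathbb Z_2$-injective PEPS on $\Gamma$ that generate the same state and are not related by a gauge transformation.

The planar case has a complete answer, which holds beyond groups.

> **Theorem 2 (Fundamental theorem for string-net PEPS).** Let $\Gamma$ be a 3-connected graph drawn on the sphere, and let $\mathcal C,\mathcal D$ be unitary fusion categories. A $\mathcal C$-injective PEPS $A$ and a $\mathcal D$-injective PEPS $B$ generate the same state if and only if there are a monoidal equivalence $\Phi:\mathcal C\to\mathcal D$ and a gauge transformation such that, after a dressing of $B$,
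> $$B_v^i=\Big(\bigotimes_{\ell\text{ at }v}X_\ell\Big)\Phi_v(A_v^i)\qquad\text{for all }v,i. \tag{1}$$

Section 3 derives a local relation between the two networks, and Section 4 brings it to a standard form. Section 5 proves the two theorems. Section 6 treats the square lattice: it recovers the theorem of [6] from two small tori, and extends Theorem 2 to open patches and, locally, to the torus. Section 7 gives the application to symmetries.

## 2. Setup

Graphs are finite and simple. A *leg* at a vertex $v$ is a pair $\ell=(v,w)$ with $vw$ an edge, and $\bar\ell=(w,v)$. A *labelling* assigns an object $U_\ell$ to every leg, with $U_{\bar\ell}=U_\ell^*$. We treat two settings together.

**(G) Groups.** The graph is arbitrary, $\mathcal C=\operatorname{Rep}G$ and $\mathcal D=\operatorname{Rep}H$. The vertex space $\langle U\rangle_v$ is the invariant subspace of $\bigotimes_{\ell\text{ at }v}U_\ell$. The functional $\operatorname{ev}:\bigotimes_v\langle U\rangle_v\to\mathbb C$ contracts all the indices.

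**(S) String-nets.** The graph is drawn on the sphere. The categories $\mathcal C,\mathcal D$ are unitary fusion categories with their positive spherical structures. The vertex space is
$$\langle U\rangle_v=\langle U_1,\dots,U_k\rangle:=\operatorname{Hom}(\mathbf 1,U_1\otimes\dots\otimes U_k),$$
with the legs in their cyclic order. The functional $\operatorname{ev}$ is the evaluation of the planar diagram (see [13]).

We suppress associators and the identification $U^{**}=U$. An object is a *generator* if it contains every simple object. For groups, these are the semi-regular representations.

**Definition 1.** A *$\mathcal C$-injective PEPS* is a labelling by generators $W_\ell$ together with vectors $A_v^i$ that span $\langle W\rangle_v$ at each vertex. Its state is
$$|\Psi_A\rangle=\sum_{\{i_v\}}\operatorname{ev}\Big(\bigotimes_vA_v^{i_v}\Big)\,|\{i_v\}\rangle .$$

In setting (G) this is $G$-injectivity as defined in [6, 7], and we write $u_\ell$ for the representation on $W_\ell$. In setting (S) it is the form taken by the MPO-injective tensors of [9], namely injective maps from fusion spaces, with multiplicities, to the physical space. Writing them as explicit arrays also requires a module category, and different choices are related by the MPO intertwiners of [9]. The bond data of the second network $B$ are denoted $W'_\ell$ and $u'_\ell$.

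The following three operations preserve the state.

* **Gauge transformations.** One applies isomorphisms $X_\ell$ with $X_{\bar\ell}=(X_\ell^*)^{-1}$, where $*$ is the transpose. They are linear maps in Theorem 1 and morphisms of $\mathcal D$ in Theorem 2.

* **Dressings.** In (S), choose an invertible object $\xi_f$ for each face $f$. Draw a $\xi_f$-loop inside $f$ and merge it with the adjacent edges. A bond between faces $f$ and $f'$ becomes $\xi_f\otimes W'_\ell\otimes\xi_{f'}^*$, and each tensor gains an arc in every corner. Each loop evaluates to $\dim\xi_f=1$. In (G), multiply $u'_\ell$ by one-dimensional characters with $\chi_{\bar\ell}=\chi_\ell^{-1}$ and $\prod_{\ell\text{ at }v}\chi_\ell=1$. This does not change the tensors.

* **Monoidal equivalences on the sphere.** Let $\Phi$ have structure maps $J_{U,U'}:\Phi U\otimes\Phi U'\to\Phi(U\otimes U')$. Applying $\Phi$ and then the maps $J^{-1}$ gives isomorphisms $\Phi_v:\langle U\rangle_v\to\langle\Phi U\rangle_v$. The spherical structure whose dimensions are the Frobenius–Perron dimensions is unique [14, Prop. 8.23], so $\Phi$ preserves it. We therefore identify $\Phi(U^*)$ with $\Phi(U)^*$, and $\Phi$ commutes with all planar contractions. In (G), the map $\Phi_v$ depends on a choice of cyclic order at $v$.

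We will use three standard consequences of the graphical calculus and of semisimplicity.

**(E1)** Morphisms slide along edges. An edge labelled $\mathbf 1$ can be erased, and so can a two-valent vertex carrying the identity.

**(E2)** Let $S$ be a tree whose edges carry generators. Let its open legs be $U_1,\dots,U_n$, in the order met by a walk around $S$. Then the contraction $c_S:\bigotimes_{v\in S}\langle U\rangle_v\to\langle U_1,\dots,U_n\rangle$ is onto. For two vertices this says that every morphism is a sum of morphisms factoring through a given generator. The general case follows by induction.

**(E3)** The pairing $(\cdot,\cdot)$ between $\langle U_1,\dots,U_n\rangle$ and $\langle U_n^*,\dots,U_1^*\rangle$ is non-degenerate. Equivalently, $(f,h)\mapsto\operatorname{tr}(fh)$ is non-degenerate on morphisms.

From now on $\Gamma$ is 3-connected, so every vertex has at least three legs.

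## 3. A local relation between the networks

We first show that the rest of the network detects everything that happens at one vertex or on one edge.

**Lemma 1.** Let $R$ be one vertex or two adjacent vertices, and let $a\in\bigotimes_{v\in R}\langle W\rangle_v$. Then $\operatorname{ev}(a\otimes b)=0$ for all $b\in\bigotimes_{v\notin R}\langle W\rangle_v$ if and only if $c_R(a)=0$.

*Proof.* The evaluation depends on $a$ only through $c_R(a)$. For the converse, choose a spanning tree $S$ of the connected graph $\Gamma-R$. Every bond contains $\mathbf 1$ as a summand, so we can choose $b$ such that the other edges of $\Gamma-R$ carry $\mathbf 1$. Then $\operatorname{ev}(a\otimes b)=(c_R(a),c_S(b))$, and (E2) and (E3) apply. ∎

**Definition 2.** A *local equivalence* on $\Gamma$ consists of

* linear equivalences $F_\ell:\mathcal C\to\mathcal D$, not assumed monoidal, with $F_{\bar\ell}(U^*)=F_\ell(U)^*$;
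* isomorphisms $T_v:\langle U\rangle_v\to\langle FU\rangle_v$, natural in every label,

such that for all labellings and all vectors $a_v$,
$$\operatorname{ev}\Big(\bigotimes_vT_va_v\Big)=\operatorname{ev}\Big(\bigotimes_va_v\Big).\tag{2}$$

To *regauge* an edge is to replace $F_\ell$ by an isomorphic functor. The natural isomorphism is absorbed into $T_v$ at one end, and its inverse transpose at the other. This preserves (2).

**Proposition 1.** If $|\Psi_A\rangle=|\Psi_B\rangle$, there is a local equivalence with $F_\ell(W_\ell)=W'_\ell$ and $B_v^i=T_vA_v^i$.

The second step of the proof adapts the bond-algebra argument of [3, 6].

*Proof.* **Vertices.** By Lemma 1, $\sum_iz_iA_v^i=0$ if and only if the covector $\sum_iz_i\langle i|$ at site $v$ annihilates the state. The same holds for $B$. Hence $A_v^i\mapsto B_v^i$ defines an isomorphism $T_v$, and (2) holds for the labelling $W$.

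**Edges.** Fix $\ell=(v,w)$. For $x\in\operatorname{End}(W_\ell)$, let $x_v$ be its action on the leg $\ell$ and $x_w$ the action of $x^*$ on $\bar\ell$. We claim that operators $O,O'$ on the two vertex spaces satisfy
$$\operatorname{ev}(Oa_v\otimes a_w\otimes b)=\operatorname{ev}(a_v\otimes O'a_w\otimes b)\quad\text{for all }a_v,a_w,b\tag{3}$$
if and only if $(O,O')=(x_v,x_w)$ for some $x$, which is then unique.

Sufficiency is (E1). For necessity, bend legs to write $\langle W\rangle_v=\operatorname{Hom}(M,W_\ell)$ and $\langle W\rangle_w=\operatorname{Hom}(W_\ell,M')$, where $M$ and $M'$ are generators. By Lemma 1, (3) says that $h\circ O(f)=O'(h)\circ f$ for all $f,h$. Choose $h_j:W_\ell\to M'$ and $r_j:M'\to W_\ell$ with $\sum_jr_jh_j=\mathrm{id}$. Then
$$O(f)=xf,\qquad x=\sum_jr_jO'(h_j).$$
Thus $(hx-O'(h))f=0$ for all $f$. Since $M$ is a generator, $O'(h)=hx$. Uniqueness follows for the same reason.

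Conjugation by $(T_v,T_w)$ is a bijection between the solutions of (3) for the two networks. It therefore gives an algebra isomorphism $\phi_\ell:\operatorname{End}(W_\ell)\to\operatorname{End}(W'_\ell)$ with
$$T_vx_v=\phi_\ell(x)_vT_v,\qquad T_wx_w=\phi_\ell(x)_wT_w.\tag{4}$$

**Other labels.** Each of the two algebras has one matrix block per simple object. The map $\phi_\ell$ matches the blocks and is a conjugation on each one. So it is induced by a linear equivalence $F_\ell$ with $F_\ell(W_\ell)=W'_\ell$. We choose $F_\ell$ for one leg of each edge and define $F_{\bar\ell}$ by duality.

For an arbitrary label $U_\ell$, choose $\iota_j:U_\ell\to W_\ell$ and $p_j:W_\ell\to U_\ell$ with $\sum_jp_j\iota_j=\mathrm{id}$. Extend $T_v$ by
$$\sum_{\{j_\ell\}}\Big(\bigotimes_\ell F_\ell(p_{j_\ell})\Big)\,T_v\,\Big(\bigotimes_\ell\iota_{j_\ell}\Big).$$
By (4) this is natural and independent of the choices. Its inverse is built from $T_v^{-1}$ in the same way. Inserting $\sum_jp_j\iota_j$ on every edge and using naturality reduces (2) to the labelling $W$. ∎

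The functors $F_\ell$ need not fix the unit object. Dressing corrects this.

**Lemma 2.** After a dressing and a regauging, $F_\ell(\mathbf 1)=\mathbf 1$ for all $\ell$, and $T_v=\mathrm{id}$ when all legs at $v$ carry $\mathbf 1$.

We call such a local equivalence *normalized*.

*Proof.* Number the legs at $v$ by $1,\dots,k$ in cyclic order, and put $Y=F_3\mathbf 1\otimes\dots\otimes F_k\mathbf 1$. For simple objects $\sigma_1,\sigma_2$, the isomorphism $T_v$ gives
$$\dim\langle F_1\sigma_1,F_2\sigma_2,Y\rangle=\dim\langle\sigma_1,\sigma_2\rangle .$$
Summing over $\sigma_1$ shows that $F_2\sigma_2\otimes Y$ is simple. So $\rho\otimes Y$ is simple for every simple object $\rho$ of $\mathcal D$. Taking $\rho=\mathbf 1$ and then $\rho=Y^*$ gives $Y^*\otimes Y\cong\mathbf 1$. All dimensions are at least one, so each factor of $Y$ has dimension one and is invertible. Rotating the numbering shows that every $F_\ell\mathbf 1$ is invertible.

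Since $\langle F_1\mathbf 1,\dots,F_k\mathbf 1\rangle\ne0$, the ordered product of these objects around $v$ is trivial. In (G) they are characters, and we dress by their inverses. In (S) their isomorphism classes form a flat connection on the dual graph. The sphere is simply connected, so there are invertible objects $\xi_f$ with $F_\ell\mathbf 1\cong\xi_f^*\otimes\xi_{f'}$, where $f,f'$ are the faces on the two sides of $\ell$. We dress by these.

After regauging, $F_\ell\mathbf 1=\mathbf 1$. On trivial labels $T_v$ is now a scalar, and the product of these scalars is one by (2). They can be removed by scalar regaugings along a spanning tree. ∎

All later regaugings are the identity on $\mathbf 1$, so they keep the normalization.

**Lemma 3.** Consider a normalized local equivalence. Let $\ell,m$ be two legs at $v$, and label the other legs by $\mathbf 1$. By regauging only the edge of $m$, we can arrange that $F_m=F_{\bar\ell}$ and that the restriction of $T_v$ is $f\mapsto F_m(f)$.

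*Proof.* The restriction is a natural isomorphism $\operatorname{Hom}(U,U')\to\operatorname{Hom}(F_{\bar\ell}U,F_mU')$. By the Yoneda lemma it has the form $f\mapsto\theta_{U'}F_{\bar\ell}(f)$, for a natural isomorphism $\theta:F_{\bar\ell}\to F_m$. Regauge by $\theta^{-1}$. ∎

## 4. The standard form

We say that a local equivalence is *standard at $v$* if $F_\ell=\Phi$ on all legs at $v$ and $T_v=\Phi_v$, for a monoidal equivalence $\Phi$.

**Proposition 2.** A normalized local equivalence on a 3-connected graph can be regauged to be standard at every vertex, with one and the same $\Phi$. In (S) the cyclic orders are those of the drawing. In (G) the statement holds for some choice of cyclic orders.

The proof is by induction on the number of edges. The tetrahedron $K_4$ produces $\Phi$, and adding edges creates no new freedom.

### 4.1 The tetrahedron

In (G), first draw $K_4$ on the sphere. Name its six edges $1,2,3,12,23,123$, so that the four vertex vectors become morphisms
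$$a:U_{123}\to U_1\otimes U_{23},\qquad b:U_{23}\to U_2\otimes U_3,$$
$$c:U_1\otimes U_2\to U_{12},\qquad d:U_{12}\otimes U_3\to U_{123},$$
and $\operatorname{ev}=\operatorname{tr}[\,d\,(c\otimes\mathrm{id})(\mathrm{id}\otimes b)\,a\,]$. Write $F=F_{123}$. By the Yoneda lemma the four vertex maps are
$$a\mapsto\kappa^{-1}F(a),\qquad b\mapsto\lambda^{-1}F_{23}(b),\qquad c\mapsto F_{12}(c)\,\mu,\qquad d\mapsto F(d)\,\nu ,$$
with natural isomorphisms
$$\kappa:F_1U\otimes F_{23}U'\to F(U\otimes U'),\qquad\lambda:F_2U\otimes F_3U'\to F_{23}(U\otimes U'),$$
$$\mu:F_1U\otimes F_2U'\to F_{12}(U\otimes U'),\qquad\nu:F_{12}U\otimes F_3U'\to F(U\otimes U').$$
All four are the identity at $(\mathbf 1,\mathbf 1)$.

Take $U_{12}$, $U_{23}$ and $U_{123}$ to be the tensor products of the corresponding $U_j$, and take $a,b,c$ to be identities. Then (2) reads
$$\operatorname{tr}[F(d)\,\Theta]=\operatorname{tr}d\quad\text{for all }d,\qquad\Theta=\nu\,(\mu\otimes\mathrm{id})(\mathrm{id}\otimes\lambda^{-1})\,\kappa^{-1}.$$
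Let $t$ be the natural automorphism of the identity functor that equals $\dim\sigma/\dim F\sigma$ on a simple object $\sigma$. Then $\operatorname{tr}[F(d)F(t)]=\operatorname{tr}d$, so $\Theta=F(t)$ by (E3). With $\tilde\nu=F(t)^{-1}\nu$ we obtain
$$\tilde\nu_{U_1\otimes U_2,\,U_3}\,(\mu_{U_1,U_2}\otimes\mathrm{id})=\kappa_{U_1,\,U_2\otimes U_3}\,(\mathrm{id}\otimes\lambda_{U_2,U_3}).\tag{5}$$

This is a categorical version of the generalized associativity equation for quasigroups [15], and we solve it in the same way. Regauge the edges $12$, $3$, $1$, $23$ by
$$\tilde\nu_{U,\mathbf 1},\qquad\tilde\nu_{\mathbf 1,U},\qquad\kappa_{U,\mathbf 1},\qquad\kappa_{\mathbf 1,U},$$
respectively. Then regauge the edge $2$ by $\mu_{\mathbf 1,U}$. All six functors are now $F$, these five maps are identities, and (5) still holds. We specialize it three times.

* $U_1=\mathbf 1$ gives $\tilde\nu=\lambda$.
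* $U_3=\mathbf 1$ then gives $\mu=\kappa$.
* $U_2=\mathbf 1$ then gives $\tilde\nu=\kappa$.

So the four maps equal a single map $J$, and (5) says that $\Phi=(F,J)$ is a monoidal equivalence. Such a functor preserves Frobenius–Perron dimensions. Hence $t=\mathrm{id}$ and $\nu=J$, and all four vertices are standard.

### 4.2 Adding an edge

We use the following theorem of Tutte and of Barnette and Grünbaum [16, §3.2]. Every 3-connected graph $\Gamma\ne K_4$ has an edge $e=xy$ with this property: deleting $e$, and suppressing each end of $e$ that becomes two-valent, gives a simple 3-connected graph $\Gamma'$.

**The vertices other than $x$ and $y$.** Label $e$ by $\mathbf 1$. If $x$ becomes two-valent, apply Lemma 3 to its two remaining legs. Then $T_x$ sends identities to identities, and $x$ can be erased by (E1). Do the same for $y$. The two operations involve different edges, because $x$ and $y$ are no longer adjacent.

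This gives a normalized local equivalence on $\Gamma'$. By induction it can be regauged to be standard, for some $\Phi$. Perform the same regauging on $\Gamma$, applying it to both halves of a subdivided edge. Now $F_\ell=\Phi$ on every edge except $e$, and every vertex except $x$ and $y$ is standard.

**The edge $e$.** Choose a neighbour $z\ne x$ of $y$. By Lemma 3 we can regauge $e$ alone so that its functor is $\Phi$ and $T_y$ is standard on the two legs $(y,z)$ and $(y,x)$.

**The vertex $x$.** The graph $\Gamma-\{x,y\}$ is connected. Take a spanning tree of it and add the edge $yz$, obtaining a spanning tree $S$ of $\Gamma-x$. Label the edges of $S$ by generators and the other edges of $\Gamma-x$ by $\mathbf 1$. The edges at $x$ carry arbitrary labels.

The vertex $y$ now uses only the two legs on which it is standard. So every vertex of $S$ is standard for this labelling. In (G), give $x$ the cyclic order opposite to that in which a walk around $S$ meets its edges. In (S), this is already the order of the drawing.

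Since $\Phi$ commutes with $c_S$ and with the pairing, (2) gives
$$\big(T_xa,\ \Phi(c_Sb)\big)=(a,\ c_Sb)=\big(\Phi_xa,\ \Phi(c_Sb)\big).$$
Here $\Phi(c_Sb)$ is the image of $c_Sb$ under the isomorphism of vertex spaces induced by $\Phi$. These vectors span that space by (E2). By (E3), $T_x=\Phi_x$.

**The vertex $y$.** All other vertices are now standard. The same argument, with any spanning tree of $\Gamma-y$, gives $T_y=\Phi_y$. This completes the proof of Proposition 2. ∎

## 5. Proof of the fundamental theorems

### 5.1 Proof of Theorem 2

If (1) holds, the states agree, because the three operations of Section 2 preserve the state. Conversely, apply Proposition 1, Lemma 2 and Proposition 2. The total regauging on the leg $\ell$ is a natural isomorphism between $\Phi$ and the dressed $F_\ell$. Its value at $W_\ell$ is $X_\ell$, and the relation $B_v^i=T_vA_v^i$ becomes (1). ∎

### 5.2 Proof of Theorem 1(i)

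The same three results, in setting (G), give (1) for some monoidal equivalence $\Phi:\operatorname{Rep}G\to\operatorname{Rep}H$ and some cyclic orders. Non-planarity enters through the next lemma. We write $\tau$ for the flip of two tensor factors.

**Lemma 4.** If $\Gamma$ is non-planar, then $\Phi$ is symmetric: $J_{U',U}\,\tau=\Phi(\tau)\,J_{U,U'}$.

*Proof.* Choose a spanning tree $S$ of $\Gamma$ and draw it in a disc, respecting the cyclic orders. The ends of the remaining edges lie on the boundary circle. If no two of these edges interlace, they can be drawn without crossings in the complementary disc, and $\Gamma$ is planar. So two of them interlace.

Label these two edges by arbitrary $U$ and $U'$. Label the other edges outside $S$ by $\mathbf 1$, and those of $S$ by generators. By (E2), contracting $S$ produces every element $f$ of
$$\langle U,U',U^*,U'^*\rangle\cong\operatorname{Hom}(U'\otimes U,\ U\otimes U').$$
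Closing the two interlaced edges gives $\operatorname{tr}(\tau f)$. In the second network, $f$ is replaced by $J_{U,U'}^{-1}\Phi(f)J_{U',U}$. Thus (2) gives
$$\operatorname{tr}\big[J_{U',U}\,\tau\,J_{U,U'}^{-1}\,\Phi(f)\big]=\operatorname{tr}(\tau f)=\operatorname{tr}\big[\Phi(\tau)\Phi(f)\big]$$
for all $f$. The claim follows from (E3). ∎

We now use Tannaka duality over $\mathbb C$ [17, Prop. 2.8 and Thm. 3.2]. Every exact faithful linear symmetric monoidal functor $\operatorname{Rep}G\to\operatorname{Vec}$ is monoidally isomorphic to the forgetful functor. The monoidal automorphisms of the forgetful functor are the elements of $G$. (The first fact appears in [6] as the triviality of symmetric twists.)

Apply this to $\Phi$ followed by the forgetful functor of $\operatorname{Rep}H$. We get natural linear isomorphisms $\eta_U:U\to\Phi U$ with $J(\eta_U\otimes\eta_{U'})=\eta_{U\otimes U'}$. Consequently
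$$\Phi_v(a)=\Big(\bigotimes_\ell\eta_{W_\ell}\Big)a,\qquad\eta_{U^*}=(\eta_U^*)^{-1}.$$
So $\Phi$ acts as a gauge transformation, which we absorb into the $X_\ell$. Dressing does not change the tensors in (G), so this proves the gauge relation.

Conjugation by $\eta$ identifies the automorphism groups of the two forgetful functors, and this defines $\varphi:G\to H$. Then $X_\ell u_\ell(g)X_\ell^{-1}$ equals $u'_\ell(\varphi(g))$ times the dressing character.

For uniqueness we extend a lemma of [6, Ch. 3] on virtual symmetries. Recall that the matrices $u(g)$, $g\in G$, of a semi-regular representation are linearly independent.

**Lemma 5.** Let $u_1,\dots,u_k$ be semi-regular, with $k\ge3$. Suppose $Y_1\otimes\dots\otimes Y_k$ is invertible and fixes every invariant vector. Then $Y_j=c_ju_j(g)$ for a single $g\in G$, with $\prod_jc_j=1$.

*Proof.* The hypothesis says that
$$\sum_g\bigotimes_jY_ju_j(g)=\sum_g\bigotimes_ju_j(g).\tag{6}$$
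Apply to the first factor a functional that equals one on $Y_1$ and vanishes on $Y_1u_1(g)$ for $g\ne1$. This gives
$$Y_2\otimes\dots\otimes Y_k=\sum_gz_g\,u_2(g)\otimes\dots\otimes u_k(g)$$
for some numbers $z_g$. Across the cut after the factor $2$, the Schmidt rank of the right side is the number of non-zero $z_g$. So exactly one $z_g$ is non-zero. Substituting in (6) and using linear independence gives $z_gY_1=u_1(g)$. ∎

Two gauge transformations from $A$ to $B$ therefore differ at $v$ by scalars and an element $g_v$. Compatibility along an edge $vw$ forces $g_v=g_w$. This completes the proof of Theorem 1(i). ∎

### 5.3 Proof of Theorem 1(ii)

The example uses the known transversal CZ gate between two toric codes (see [18]).

Let each bond have the basis $|s\rangle$, where $s=(\alpha,\beta)\in\mathbb Z_2^2$ labels the characters of $\mathbb Z_2\times\mathbb Z_2$. The physical index at $v$ is a tuple $\mathbf s=(s_1,\dots,s_k)$ with sum zero, and $A_v^{\mathbf s}=|s_1\dots s_k\rangle$.

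Draw $\Gamma$ on the sphere and select one adjacent face $f(\ell)=f(\bar\ell)$ for each edge. Give the faces around $v$ heights $z_f\in\mathbb Z_2$ that jump by $\alpha_\ell$ across $\ell$. Define
$$q_v(\mathbf s)=\sum_{\ell\text{ at }v}z_{f(\ell)}\,\beta_\ell,\qquad B_v^{\mathbf s}=(-1)^{q_v(\mathbf s)}A_v^{\mathbf s}.$$
The heights are fixed up to a common shift, which does not affect $q_v$ because $\sum_\ell\beta_\ell=0$.

In a configuration with non-zero amplitude, the $\alpha$ labels form closed loops on the sphere. The heights can then be chosen globally, and each edge contributes twice to $\sum_vq_v$. Hence $|\Psi_B\rangle=|\Psi_A\rangle$.

Suppose a gauge transformation related the two networks. The $A_v^{\mathbf s}$ are product vectors and every label occurs on every leg, so each $X_\ell$ would be diagonal. Then $(-1)^{q_v}$ would be a product of functions of single legs. Setting $s_j=0$ for $j>3$, we find
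$$q_v=\alpha_1\beta_2+\text{terms that depend on one leg}.$$
Now let $(s_1,s_2,s_3)$ run over the orderings of $(1,0),(0,1),(1,1)$. For a product of single-leg functions, the product over the three even orderings equals the product over the three odd ones. For $(-1)^{\alpha_1\beta_2}$ these products are $-1$ and $+1$, a contradiction. ∎

**Remark.** On a planar graph even the group is not determined. There are non-isomorphic groups, related by a Drinfeld twist, whose representation categories are monoidally equivalent [19]. For such a pair, every $G$-injective state on the sphere is also $H$-injective, by Theorem 2.

## 6. The square lattice

### 6.1 Translation-invariant tensors

We order the four legs as right, left, up, down. The representations on the right and up legs of $A$ are $u_{\rightarrow}$ and $u_{\uparrow}$.

> **Corollary 1.** Let $A$ be a $G$-injective tensor, $B$ an $H$-injective tensor, and $L_1,L_2\ge3$. They generate the same state on the $L_1\times L_2$ torus if and only if
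> $$B^i=\lambda\,\big(Xu_{\rightarrow}(g_1)\otimes X^{-T}\otimes Yu_{\uparrow}(g_2)\otimes Y^{-T}\big)A^i\tag{7}$$
> for invertible matrices $X,Y$, elements $g_1,g_2\in G$ and a number $\lambda$ with
> $$g_1g_2=g_2g_1,\qquad g_1^{L_1}=g_2^{L_2}=1,\qquad\lambda^{L_1L_2}=1.\tag{8}$$
> If the states agree on the $3\times3$ and $4\times4$ tori, then $g_1=g_2=1$ and $\lambda=1$, so they agree for every size.

*Proof.* These torus graphs are 3-connected and non-planar, so equality of the states gives matrices $X_\ell$ by Theorem 1. Fix a vertex $v$. Let $X$ be the matrix on the right leg of its left neighbour, so that the left leg of $v$ carries $X^{-T}$. The gauges at the two vertices both send $A^i$ to $B^i$. By Lemma 5, the right leg of $v$ carries a multiple of $Xu_\rightarrow(g_1)$ for some $g_1$. The vertical direction is the same, and we obtain (7).

It remains to show that, given (7), equality on a torus is equivalent to (8). Orient the edges $e=(v,w)$ rightwards and upwards. Put $c_e=g_1$ on horizontal edges and $c_e=g_2$ on vertical ones. The $A^i$ span the range of the group average, so equality of the states is equivalent to
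$$\lambda^{L_1L_2}\sum_{\{k_v\in G\}}\ \bigotimes_eu_e(k_w^{-1}c_ek_v)=\sum_{\{k_v\in G\}}\ \bigotimes_eu_e(k_w^{-1}k_v).$$
By linear independence, this holds exactly when $c_e=k_wk_v^{-1}$ for some $\{k_v\}$ and $\lambda^{L_1L_2}=1$. The first condition says that the holonomies around plaquettes and around the two cycles are trivial. Together the conditions are (8).

For the last statement, use $g_j^3=g_j^4=1$ and $\lambda^9=\lambda^{16}=1$. ∎

The last statement gives the conclusion of Theorem 2.1 of [6] from two sizes.

### 6.2 Parent Hamiltonians and the torus for string-nets

For a rectangular block $R$ of sites, let $\mathcal S_A(R)$ be the space of physical vectors obtained from $A$ with arbitrary boundary conditions. For a $2\times2$ block, this is the kernel of a plaquette term of the parent Hamiltonian.

On the torus, a *closure* is a non-zero linear functional on the skein space, which is the span of labelled graphs modulo the relations that hold inside discs. Using a closure in place of $\operatorname{ev}$ in Definition 1 gives a state. For the Levin–Wen model these states are all the ground states [13].

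> **Corollary 2.** Let $A$ be $\mathcal C$-injective and $B$ be $\mathcal D$-injective on the square lattice, not necessarily translation invariant.
>
> (i) Suppose $\mathcal S_A(R)=\mathcal S_B(R)$ for one block $R$ of size at least $2\times2$. Then $\mathcal C$ and $\mathcal D$ are monoidally equivalent, and (1) holds on $R$ after a dressing. Here the two outer legs at each corner of $R$ count as one leg.
>
> (ii) Suppose $A$ and $B$, with any closures, generate the same state on a torus with $L_1,L_2\ge6$. Then (i) applies to every $3\times3$ block.

*Proof.* (i) Merge the two outer legs at each corner, and attach all outer legs to a new vertex $\infty$. The resulting graph is planar and 3-connected.

By (E2), applied to a spanning tree of $R$ with its other edges in the summand $\mathbf 1$, the contraction of $R$ is onto. By (E3), the map from boundary conditions to $\mathcal S_A(R)$ is then a bijection, and likewise for $B$.

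Choose a basis $\psi_j$ of the common space. Let $A_\infty^j$ and $B_\infty^j$ be the boundary conditions that produce $\psi_j$. Both networks satisfy Definition 1 and generate $\sum_j\psi_j\otimes|j\rangle$, so Theorem 2 applies.

(ii) We show that the support of the state on a $3\times3$ block $R$ is exactly $\mathcal S_A(R)$. It is contained in $\mathcal S_A(R)$, because a closure depends on the vectors in $R$ only through their contraction.

For the other inclusion, choose a row and a column that avoid the $5\times5$ block centred on $R$. Their complement is an open disc. Any graph can be isotoped into a neighbourhood of this row and column, and rewritten by disc relations as a combination of labellings of them by simple objects. The closure is non-zero on one of these labellings.

Keep that labelling, and keep a spanning path $S$ of the ring of sites around $R$. Put $\mathbf 1$ on all other edges that do not touch $R$. The closure is then a non-zero constant times the pairing of the contraction of $R$ with $c_S(b)$. By (E2), every boundary condition occurs.

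The same holds for $B$, so $\mathcal S_A(R)=\mathcal S_B(R)$. ∎

## 7. Application to symmetries

Let a $G$-injective PEPS on a non-planar 3-connected graph be invariant under an on-site representation $\bigotimes_v\mathsf U_v(q)$ of a group $Q$. The tensors $\mathsf U_v(q)A_v$ are again $G$-injective and generate the same state.

Let $E$ be the set of pairs $(q,X)$, where $X$ is a gauge transformation with
$$\mathsf U_v(q^{-1})A_v=\Big(\bigotimes_{\ell\text{ at }v}X_\ell\Big)A_v\qquad\text{for all }v.$$
We take $X$ modulo scalars that cancel at every vertex. Physical and virtual operators commute, so $E$ is a group under componentwise multiplication. The existence part of Theorem 1 says that $E\to Q$ is onto, and the uniqueness part says that its kernel is $G$. We obtain an exact sequence
$$1\to G\to E\to Q\to1 .$$

This is the group extension on which the classification in [6] is based. It is thus defined by a single finite state, on any non-planar 3-connected graph and without translation invariance.

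On the sphere there are more symmetries. The operator $\bigotimes_v(-1)^{q_v}$ of Section 5.3 fixes the state and is not implemented by any gauge transformation. By Theorem 2, every on-site symmetry on the sphere is implemented by a monoidal autoequivalence, a dressing and a gauge transformation.

Theorem 2 also shows that invertible on-site operators cannot connect string-net states whose input categories are monoidally inequivalent. Circuits of constant depth, in contrast, connect all Morita equivalent inputs [20].

## 8. Discussion

We have proved fundamental theorems for topological PEPS from one state on one 3-connected graph. Each ingredient of the graph has its own role. The connectivity recovers the bond algebras, a tetrahedron recovers the tensor product, and a pair of interlaced edges recovers the exchange of tensor factors. A non-planar graph supplies all three, and Tannaka duality then gives a gauge transformation.

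A similar dichotomy is known for particles moving on graphs. Planar 3-connected graphs allow an anyonic exchange phase, and non-planar ones allow only bosons and fermions [21, 22]. That result suggested the form of Theorem 1, and the proof in [22] is also an induction over 3-connected graphs.

Three limitations remain. We have not classified graphs that can be separated by one or two vertices. For tensors that satisfy Definition 1 only after blocking, our theorems relate the blocked tensors and not the individual ones. For general fusion categories on the torus, Corollary 2 holds block by block, and we have not described how these relations glue around non-contractible cycles.
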